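\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\setr}{\mathbb{R}}
\newcommand{\setz}{\mathbb{Z}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\pd}{\partial}
\newcommand{\cim}{\operatorname{Im}}
\newcommand{\cre}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Optimal Boundary Stabilisation on Products]{Optimal Boundary Stabilisation of Waves on Product Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
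\subjclass[2020]{35L05, 47B44}
\keywords{damped wave, boundary stabilisation, polynomial decay, product manifold, overdamping, Lipschitz domain}

\begin{abstract}
For $0<\alpha\le 1/2$, waves on a product manifold damped along a boundary strip decay at the rate $t^{-\alpha}$ if and only if waves on the cross-section do. We also prove $t^{-1/2}$-decay for every bounded damping that is uniformly positive on a transversely controlling strip, for Lipschitz and stadium cross-sections, and for arbitrarily thin strips on circular and rectangular cylinders. The product need not be compact. When it is, we determine exactly when the rate $t^{-1/2}$ can be improved.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $X$ be the closure of a connected, relatively compact Lipschitz domain in a smooth Riemannian manifold, with $\pd X\neq\emptyset$. We call $X$ smooth if $\pd X$ is smooth. Let $Y$ be a smooth Riemannian manifold, compact or not, with Dirichlet or Neumann conditions on $\pd Y$. We allow $Y$ to be a point. All Laplacians are non-negative. Put $\Omega=X\times Y$ and $\Gamma=\pd X\times Y$, and let $a,b\in L^\infty(\Gamma)$ be non-negative.

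\begin{definition}[Geometric Control]
An open set $\Sigma\subset\pd X$ controls a smooth $X$ if, for some $T>0$, each generalised geodesic of length $T$ passes through a non-diffractive point over $\Sigma$, as required in \cite[Theorem 5.5]{blr92}.
\end{definition}

We study the problem
\begin{gather}\label{e:wave}
(\pd_t^2+\Delta_x+\Delta_y)u=0\ \text{ on }\Omega,\qquad (\pd_n+a\pd_t+b)u=0\ \text{ on }\Gamma,
\end{gather}
with data $(u,\pd_tu)|_{t=0}=(u_0,u_1)$ in the domain of its generator. This means that $u_0,u_1\in H^1$, that $\Delta u_0\in L^2$, and that the data satisfy the boundary conditions: see Section \ref{s:4}. The energy and its uniform rate of decay are
\begin{gather*}
E(u,t)=\frac12\int_\Omega\big(\abs{\nabla u}^2+\abs{\pd_tu}^2\big)+\frac12\int_\Gamma b\abs{u}^2,\\
M_\Omega(t)=\sup\big\{E(u,t)^{\frac12}:\ \|u_0\|_{H^1}+\|\Delta u_0\|_{L^2}+\|u_1\|_{H^1}\le 1\big\}.
\end{gather*}

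\begin{theorem}[Damping on a Strip to Energy Decay]\label{t:strip}
Let $\Sigma\subset\pd X$ be open and non-empty, and assume $a\ge c_0>0$ on $\Sigma\times Y$. Then $M_\Omega(t)=\bigo(t^{-1/2})$ in each of the following cases:
\begin{enumerate}
\item $X$ is smooth and $\Sigma$ controls $X$;
\item $b\le Ca$, $X$ is a Lipschitz domain contained in a Euclidean slab $\setr^d\times[0,\ell]$ with $d\ge1$, and $\Sigma=\pd X\cap(\setr^d\times(0,\ell))$;
\item $b\le Ca$, $X$ is a disc or a rectangle in $\setr^2$, and $\Sigma$ is arbitrary.
\end{enumerate}
\end{theorem}

For cylinders damped on the whole lateral boundary, polynomial decay goes back to \cite{phu08,nis13}, and the sharp rate $t^{-1/2}$ for star-shaped $X$ to \cite{wan21}. Local energy decay in unbounded waveguides is studied in \cite{roy18}. The closest work is that of Wang \cite{wan24}. His Theorem 1.3 is case (1) under three further hypotheses: $a$ is comparable on all of $\Gamma$ to a continuous function of $x$; $b\le Ca$; and $b\ge ca$ unless $Y$ is compact. We remove all three.

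The other two cases need no geometric control. Case (2) contains every bounded Lipschitz domain damped on its whole boundary, and the Bunimovich stadium damped on its two half-circles. The rates in \cite{wan24} are $t^{-1/3}$ for $C^1$ cross-sections and $t^{-1/4}$ for the stadium. Case (3) appears to be new even when $Y$ is a point. For the rectangle itself, Paunonen, Seifert and Vanspranghe \cite{psv24} proved $M_\Omega(t)=\bigo(t^{-1/3+\epsilon})$, and named $t^{-1/2}$ as the rate to expect by analogy with interior damping \cite{al14}. The abstract methods of \cite{cpsst23,kw23} also lose a power when the damping operator is unbounded.

\begin{remark}
\begin{enumerate}[wide]
\item A controlling set has a relatively compact open subset which still controls: see Step 2 of the proof of Proposition \ref{p:cauchy}. Hence case (1) applies whenever $a\ge a_0(x)$, where $a_0$ is continuous and $\{a_0>0\}$ controls $X$.
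\item Except where $Y$ is assumed compact, we only use that $\Delta_y$ is self-adjoint and non-negative. Other boundary conditions on $\pd Y$ are therefore allowed, with $\|\nabla_yu\|$ read as $\|\Delta_y^{1/2}u\|$.
\end{enumerate}
\end{remark}

When the damping is comparable to a function of $x$, we obtain a necessary and sufficient condition for decay, valid for every $X$.

\begin{assumption}\label{a:strip}
There are non-negative $a_0,b_0\in L^\infty(\pd X)$, with $a_0\not\equiv0$, and $C_0\ge1$ such that $C_0^{-1}a_0\le a\le C_0a_0$ and $\abs{b-b_0}\le C_0a_0$ on $\Gamma$.
\end{assumption}

Let $M_X(t)$ be the rate of decay of \eqref{e:wave} on $X$ alone, with coefficients $a_0,b_0$.

\begin{theorem}[Equivalence of Transverse and Product Decay]\label{t:iff}
Under Assumption \ref{a:strip}, for each $0<\alpha\le1/2$,
\begin{equation}
M_\Omega(t)=\bigo(t^{-\alpha})\quad\Longleftrightarrow\quad M_X(t)=\bigo(t^{-\alpha}).
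\end{equation}
\end{theorem}

\begin{corollary}\label{c:delta}
Let Assumption \ref{a:strip} hold with $a_0$ continuous, and let $\delta\ge0$. Suppose that for all large $\mu$ and all $u\in H^1(X)$, $h\in L^2(\pd X)$ with $(\Delta-\mu^2)u=0$ and $(\pd_n+b_0-i\mu a_0)u=\sqrt{a_0}\,h$, we have
\begin{equation}\label{e:hyp}
\|u\|_{L^2(X)}^2\le C\mu^{\delta-2}\|h\|_{L^2(\pd X)}^2.
\end{equation}
Then $M_\Omega(t)=\bigo(t^{-1/\max(2,\delta)})$. For $\delta\ge2$ the converse also holds.
\end{corollary}

In \cite[Theorem 1.5]{wan24}, the estimate \eqref{e:hyp}, together with a bound for interior sources, gives the rate $t^{-1/(2+\delta)}$.

Our last result concerns rates faster than $t^{-1/2}$. We call a non-zero $w\in H^1(X)$ a \emph{clamped mode} if, for some $z\in\setr$ and $h\in L^2(\pd X)$,
\begin{equation}\label{e:clamped}
(\Delta-z)w=0\ \text{ on }X,\qquad a_0w=0,\quad(\pd_n+b_0)w=\sqrt{a_0}\,h\ \text{ on }\pd X.
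\end{equation}

\begin{theorem}[Sharpness]\label{t:sharp}
Let Assumption \ref{a:strip} hold, and let $Y$ be compact and of positive dimension.
\begin{enumerate}
\item $M_\Omega(t)=o(t^{-1/2})$ if and only if $M_X(t)=o(t^{-1/2})$ and there is no clamped mode.
\item Let $X$ be smooth, $b_0=0$ and $a_0=\mathbf 1_\Sigma$, where $\Sigma\subset\pd X$ is open with smooth boundary. Then $M_\Omega(t)$ is not $\bigo(t^{-\alpha})$ for any $\alpha>1/2$.
\item Let $X=[0,\pi]\times[0,2^{-1/4}\pi]$, $b_0=0$ and $a_0(x)=\abs{x-p}^2$, where $p=(\pi/\sqrt2,0)$. Then $M_\Omega(t)=\bigo(t^{-\alpha})$ for some $\alpha>1/2$.
\end{enumerate}
\end{theorem}

For the strips in (2), the suprema of the decay exponents on $\Omega$ and on $X$ are thus related by
\begin{equation}
\alpha_\Omega=\min(\alpha_X,1/2).
\end{equation}
By (3), this formula can fail for degenerate $a_0$. We do not determine the optimal exponent when it exceeds $1/2$.

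\begin{remark}
\begin{enumerate}[wide]
\item If $a_0\ge c>0$ on $\pd X$, each Dirichlet eigenfunction is a clamped mode, since its normal derivative is in $L^2$ \cite[Theorem 4.24]{mcl00}. So $t^{-1/2}$ cannot be improved. For smooth $X$ and regular $a_0>0$, the sharpness of the exponent is \cite[Proposition 4.4]{wan24}.
\item Transverse geometric control does not make $t^{-1/2}$ sharp. Let $X$ be a ball of dimension at least two, $p\in\pd X$, $a_0=\exp(-\abs{x-p}^{-2})$ and $b_0=0$. Then $M_X$ decays exponentially \cite{blr92}. A clamped mode would be a Dirichlet eigenfunction whose normal derivative vanishes to infinite order at $p$, which analyticity and unique continuation forbid. Hence $M_\Omega(t)=o(t^{-1/2})$.
\item If $p$ is moved to $(\pi/2,0)$ in Theorem \ref{t:sharp}(3), then $\sin(2x_1)\sin(2^{1/4}x_2)$ is a clamped mode, and the rate $t^{-1/2}$ is sharp again.
\end{enumerate}
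\end{remark}

Section \ref{s:2} contains the estimates on $X$, beginning with a Harnack inequality that measures the cost of overdamping. Section \ref{s:3} carries them to $\Omega$. Section \ref{s:4} relates them to the evolution and proves the theorems.

\section{Transverse Resolvent and Cauchy Data Estimates}\label{s:2}
Norms are in $L^2(X)$, or in $L^2$ of the set in the subscript. We write $\gamma$ for the trace map and $\Delta_N$ for the Neumann Laplacian, viewed also as a map from $H^1$ to its antidual. Boundary problems are understood weakly, so that
\begin{equation}\label{e:bvp}
(\Delta-z)u=f\ \text{ on }X,\qquad\pd_nu=g\ \text{ on }\pd X
\end{equation}
means $(\Delta_N-z)u=f+\gamma^*g$. We use the trace and Poincar\'e inequalities
\begin{gather}
\label{e:trace}\|v\|_{\pd X}^2\le C\|v\|\|v\|_{H^1},\\
\label{e:poin}\|v\|^2\le C\big(\|\nabla v\|^2+\|\sqrt{a_0}v\|_{\pd X}^2\big),\qquad a_0\not\equiv0.
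\end{gather}
We also use unique continuation: a solution of $(\Delta-z)u=0$ is zero if its Cauchy data vanish on a non-empty open subset of $\pd X$.

The first lemma will be applied on both $X$ and $\Omega$, so we state it abstractly. Let $V$ be a Hilbert space embedded densely and continuously in a Hilbert space $H$, and let $\gamma$ be a bounded map from $V$ to an $L^2$-space. Let $T:V\to V^*$ be bounded and Hermitian, with $T+C$ coercive for some $C$. For bounded functions $b,\sigma\ge0$ consider
\[
P=T+\gamma^*(b-i\sigma)\gamma.
\]
Let $K(P)\in(0,\infty]$ be the least constant such that $\|u\|_H\le K(P)\|f\|_H$ whenever $u\in V$, $f\in H$, and $Pu=f$ or $P^*u=f$. By Lax--Milgram, $P+C:V\to V^*$ is invertible. It follows that $K(P)$ is finite exactly when $P:V\to V^*$ is invertible, and then $K(P)=\|P^{-1}\|_{H\to H}$. Pairing either equation with $u$ and taking imaginary parts gives
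\begin{equation}\label{e:im}
\|\sqrt\sigma\gamma u\|^2\le\|f\|_H\|u\|_H.
\end{equation}

\begin{lemma}[Harnack Inequality in the Damping]\label{l:harnack}
Let $P_j=T+\gamma^*(b_j-i\sigma_j)\gamma$ for $j=1,2$. Assume $\kappa^{-1}\sigma_1\le\sigma_2\le\kappa\sigma_1$ and $\abs{b_1-b_2}\le\beta\sqrt{\sigma_1\sigma_2}$, with $\kappa\ge1$ and $\beta\ge0$. Then
\[
K(P_2)\le(\sqrt\kappa+\beta)^2K(P_1).
\]
\end{lemma}
\begin{proof}
As in \cite{wan24}, we treat the change of damping as a boundary source. The gain comes from using \eqref{e:im} for the adjoint problem as well.

We may assume $K=K(P_1)<\infty$. With $r=\sqrt\kappa+\beta$ we have
\[
\abs{b_1-b_2}+\abs{\sigma_1-\sigma_2}\le(\beta+\kappa^{\frac12}-\kappa^{-\frac12})\sqrt{\sigma_1\sigma_2}\le(r-r^{-1})\sqrt{\sigma_1\sigma_2}.
\]
Let $P_2u=f$ with $\|u\|_H=1$, and solve $P_1^*v=u$. Then $\|v\|_H\le K$. By \eqref{e:im}, $\|\sqrt{\sigma_1}\gamma v\|^2\le K$ and $\|\sqrt{\sigma_2}\gamma u\|^2\le\|f\|_H$. Put $s=(K\|f\|_H)^{1/2}$. Then
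\[
1=\langle P_1u,v\rangle=\langle f,v\rangle+\langle(P_1-P_2)u,v\rangle\le s^2+(r-r^{-1})s.
\]
This reads $(s+r)(s-r^{-1})\ge0$, so $1\le r^2K\|f\|_H$. The same argument applies to $P_2^*$.
\end{proof}

On $X$ we write
\begin{gather*}
P(z,\lambda)=\Delta_N-z+\gamma^*(b_0-i\lambda a_0)\gamma,\\
K(z,\lambda)=K(P(z,\lambda)),\qquad K_X(\mu)=K(\mu^2,\mu).
\end{gather*}
For real $z$ and $\lambda$, the adjoint $P(z,-\lambda)$ is also the complex conjugate of $P(z,\lambda)$. Lemma \ref{l:harnack} gives
\begin{equation}\label{e:harnack}
K(z,\lambda)\le\max(\lambda/\mu,\mu/\lambda)\,K(z,\mu),\qquad z\in\setr,\quad\lambda,\mu>0.
\end{equation}

\begin{proposition}[Overdamped Transverse Resolvent]\label{p:over}
Assume $a_0\not\equiv0$ and $K_X(\mu)<\infty$ for all $\mu>0$. Then $K_X$ is locally bounded, and
\begin{align}
\label{e:over1}K(z,\lambda)&\le C(\lambda+\lambda^{-1}),&&z\le1,\ \lambda>0,\\
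\label{e:over2}K(\mu^2,\lambda)&\le\lambda\mu^{-1}K_X(\mu),&&0<\mu\le\lambda.
\end{align}
\end{proposition}
\begin{proof}
The quantity $K(z,1)$ is finite for $z>0$ by \eqref{e:harnack}, and for $z=0$ by \eqref{e:poin}. For $z<0$, taking real parts gives $K(z,\lambda)\le\abs z^{-1}$. Being the norm of a resolvent, $K(z,1)$ is therefore continuous on $\setr$, and it is bounded on $(-\infty,1]$. All the claims now follow from \eqref{e:harnack}.
\end{proof}

Next we show that an estimate for boundary sources already controls interior sources.

\begin{lemma}[Boundary Sources to Interior Sources]\label{l:sources}
Let $a_0\not\equiv0$ be continuous and let $\delta\ge2$. Then $K_X(\mu)<\infty$ for all $\mu>0$, and \eqref{e:hyp} holds if and only if $K_X(\mu)=\bigo(\mu^{\delta-1})$.
\end{lemma}
\begin{proof}
1. Let $z\in\setr$ and $\mu>0$. By \eqref{e:im}, an element of the kernel of $P(z,\mu)$ has zero Cauchy data on $\{a_0>0\}$, so it vanishes. By the Fredholm alternative, $P(z,\mu)$ is invertible. Also by \eqref{e:im}, the norm of $\sqrt{a_0}\gamma P(\mu^2,-\mu)^{-1}$ is at most $(K_X(\mu)/\mu)^{1/2}$. Its adjoint is the map $h\mapsto u$ in \eqref{e:hyp}. This proves one implication.

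2. Assume \eqref{e:hyp}, and let $\mu$ be large and $\abs{\nu^2-\mu^2}\le1$, $\nu>0$. If $P(\nu^2,-\mu)w=\gamma^*\sqrt{a_0}h$, taking imaginary parts gives $\mu\|\sqrt{a_0}w\|_{\pd X}\le\|h\|_{\pd X}$. Hence $P(\nu^2,-\nu)w=\gamma^*\sqrt{a_0}h'$ with $\|h'\|_{\pd X}\le2\|h\|_{\pd X}$, and \eqref{e:hyp} applied to $\bar w$ gives $\|w\|^2\le C\mu^{\delta-2}\|h\|_{\pd X}^2$. By duality,
\begin{equation}\label{e:window}
\mu\|\sqrt{a_0}P(\nu^2,\mu)^{-1}f\|_{\pd X}^2\le N\|f\|^2,\qquad N=C\mu^{\delta-1}\ge1.
\end{equation}

3. Fix $f$ with $\|f\|=1$. For $\cim z\ge0$ put $u_z=P(z,\mu)^{-1}f$ and
\[
F(z)=\cim\langle u_z,f\rangle=\cim z\,\|u_z\|^2+\mu\|\sqrt{a_0}u_z\|_{\pd X}^2.
\]
This function is harmonic, continuous up to $\setr$, and satisfies $0\le F\le1/\cim z$. By the Herglotz representation, it is the Poisson integral of its boundary values and $\int_\setr F\le\pi$. By \eqref{e:window}, $F\le N$ on $[\mu^2-1,\mu^2+1]$. Hence $F(\mu^2+i\epsilon)\le N+\epsilon$. For $\epsilon=1/(8N)$ we get
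\[
\epsilon\|P(\mu^2+i\epsilon,\mu)^{-1}\|\le(\epsilon N+\epsilon^2)^{\frac12}\le\tfrac12.
\]
A Neumann series gives $K_X(\mu)\le8N$.
\end{proof}

In Theorem \ref{t:strip} the damping is unknown away from the strip. We therefore need estimates that accept arbitrary Neumann data on the whole boundary.

\begin{proposition}[Cauchy Data Estimates]\label{p:cauchy}
Let $X$ and $\Sigma$ be as in one of the cases of Theorem \ref{t:strip}. For $z\in\setr$ put $\mu=\max(1,z)^{1/2}$. Then, uniformly in $z$, every solution $u\in H^1(X)$ of \eqref{e:bvp} with $f,g\in L^2$ satisfies
\begin{equation}\label{e:cauchy}
\|u\|\le C\big(\|f\|+\|g\|_{\pd X}+\mu\|u\|_\Sigma\big).
\end{equation}
In case (1) we have the stronger estimate, for every $\epsilon>0$,
\begin{equation}\label{e:cauchyeps}
\|u\|+\|u\|_{\pd X}\le\epsilon\|g\|_{\pd X}+C_\epsilon\big(\|f\|+\|g\|_\Sigma+\mu\|u\|_\Sigma\big).
\end{equation}
\end{proposition}

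\begin{remark}
Step 3 below uses an ambient resolvent, in the spirit of \cite{cv02,spe14}; the special role of the derivatives along the slab appears in \cite{bhw07}. Step 4 is a variant of the transfer function argument of \cite{cpsst23,psv24}, made on the Schr\"odinger scale. Step 5 combines Jarn\'ik's three-point argument with a density theorem, as is done for lattice points in \cite{jaf90,tt09}. Boundary observability for the Dirichlet Schr\"odinger equation on the disc was proved by other means in \cite{alm16}.
\end{remark}

\begin{proof}
1. We prove \eqref{e:cauchyeps} for $z$ bounded above, for any $X$ and any non-empty open $\Sigma$. For $z\le-1$ put $N^2=\|\nabla u\|^2+\abs z\|u\|^2$. By \eqref{e:trace}, $\|u\|+\|u\|_{\pd X}\le C\abs z^{-1/4}N$. Also $N^2\le\|f\|\|u\|+\|g\|_{\pd X}\|u\|_{\pd X}$. Thus
\[
\|u\|+\|u\|_{\pd X}\le C\abs z^{-\frac12}(\|f\|+\|g\|_{\pd X}),
\]
which suffices when $-z$ is large.

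Suppose \eqref{e:cauchyeps} fails for some $\epsilon$ on a bounded set of $z$. Then there are solutions with $z_k\to z$ and $\|u_k\|+\|u_k\|_{\pd X}=1$, such that $\|g_k\|_{\pd X}\le1/\epsilon$ and $\|f_k\|+\|g_k\|_\Sigma+\|u_k\|_\Sigma\to0$. Pairing the equation with $u_k$ shows that $u_k$ is bounded in $H^1$. Along a subsequence, $g_k$ converges weakly, and $u_k$ converges weakly in $H^1$ and strongly in $L^2(X)$ and $L^2(\pd X)$. The limit is a non-zero solution of $(\Delta-z)u=0$ with zero Cauchy data on $\Sigma$, a contradiction. From now on $z=\mu^2$ is large.

2. Consider case (1). We first note that some open $\Sigma'\Subset\Sigma$ controls $X$. Otherwise, take open sets $\Sigma_k\Subset\Sigma$ increasing to $\Sigma$, and generalised geodesics of length $T+2$ with no non-diffractive point over $\Sigma_k$. A subsequence converges to a generalised geodesic \cite[Section 24.3]{hor85}. Near an interior time at which the limit lies over $\Sigma$, the approximating curves are geodesics of the ambient manifold, and hence so is the limit. The limit then has no non-diffractive point over $\Sigma$ at interior times, a contradiction.

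Choose a smooth $0\le a_1\le1$ supported in $\Sigma$ and equal to $1$ on $\Sigma'$. By \cite[Theorem 5.5]{blr92}, the energy of waves on $X$ with boundary operator $\pd_n+a_1\pd_t+a_1$ decays uniformly exponentially. Hence $P_1=\Delta_N-\mu^2+(1-i\mu)\gamma^*a_1\gamma$ satisfies $K(P_1)\le C/\mu$. Solve $P_1^*v=u$. The real part of this equation paired with $v$, together with \eqref{e:trace} and \eqref{e:im}, gives
\[
\mu\|v\|+\|\nabla v\|+\mu^{\frac12}\|v\|_{\pd X}+\mu\|\sqrt{a_1}v\|_{\pd X}\le C\|u\|.
\]
Since $\|u\|^2=\langle f,v\rangle+\langle g+(1-i\mu)a_1u,v\rangle_{\pd X}$, we obtain
\begin{equation}\label{e:gcc}
\|u\|\le C\big(\mu^{-1}\|f\|+\mu^{-\frac12}\|g\|_{\pd X}+\|u\|_\Sigma\big).
\end{equation}

To bound the trace we use Tataru's estimate \cite{tat98} in the form
\[
\|\gamma\mathbf 1_{[k,k+1)}(\sqrt{\Delta_N})\|_{L^2(X)\to L^2(\pd X)}\le C\langle k\rangle^{\frac13}.
\]
Let $Q=\Delta_N-\mu^2-i\mu$ and $\theta=\|\gamma\abs Q^{-1/2}\|$. Use Tataru's estimate for the integers $k\le2\mu$, and \eqref{e:trace} on the rest of the spectrum. This gives
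\[
\theta^2\le\sum_{0\le k\le2\mu}\frac{C\mu^{2/3}}{\mu\langle k-\mu\rangle}+\frac C\mu\le C\mu^{-\frac13}\log\mu.
\]
From $u=Q^{-1}(f-i\mu u+\gamma^*g)$ and \eqref{e:gcc} we get
\[
\|u\|_{\pd X}\le\theta\mu^{-\frac12}(\|f\|+\mu\|u\|)+\theta^2\|g\|_{\pd X}\le C\theta\big(\|f\|+\|g\|_{\pd X}+\mu^{\frac12}\|u\|_\Sigma\big).
\]
As $\theta\to0$, this and \eqref{e:gcc} prove \eqref{e:cauchyeps} for $\mu\ge\mu(\epsilon)$. Step 1 covers the remaining $z$.

3a. Consider case (2). Write $x=(x',s)$, and let $\nabla',\Delta'$ act in $x'$. Choose an open ball $\mathbb B\subset\setr^d$ with $X\subset Z=\mathbb B\times[0,\ell]$. Extend $u$ by zero to $\phi\in L^2(Z)$. Expand $\phi=\sum_{k\ge0}\phi_k(x')e_k(s)$ in the orthonormal Neumann basis of $[0,\ell]$, whose frequencies are $\nu_k=\pi k/\ell$.

Put $\kappa_k=\mu^2-\nu_k^2$, and let $\kappa_*$ be half the first Dirichlet eigenvalue of $\mathbb B$. We solve $(\Delta'-\kappa_k)v_k=\phi_k$ in $\mathbb B$, using the outgoing resolvent of $\setr^d$ if $\kappa_k>\kappa_*$ and the Dirichlet resolvent of $\mathbb B$ otherwise. For $j=0,1,2$, the free resolvent estimate \cite{agm75} and elliptic regularity give
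\begin{equation}\label{e:free}
\|v_k\|_{H^j(\mathbb B)}\le C\|\phi_k\|_{\mathbb B}\begin{cases}\kappa_k^{(j-1)/2},&\kappa_k>\kappa_*,\\ \langle\kappa_k\rangle^{(j-2)/2},&\kappa_k\le\kappa_*.\end{cases}
\end{equation}
Treating $\nu_k\le2\mu$ and $\nu_k>2\mu$ separately, we deduce
\[
\|v_k\|_{H^1}\le C\|\phi_k\|_{\mathbb B},\qquad\|v_k\|_{H^2}+\nu_k\|v_k\|_{H^1}\le C\mu\|\phi_k\|_{\mathbb B}.
\]
The equation also gives $\nu_k^2\|v_k\|_{\mathbb B}\le C\mu^2\|\phi_k\|_{\mathbb B}$. So $v=\sum v_ke_k$ converges in $H^2(Z)$. It satisfies $(\Delta-\mu^2)v=\phi$, $\pd_sv=0$ at $s=0,\ell$, and
\begin{equation}\label{e:v}
\|v\|_Z+\|\nabla'v\|_Z\le C\|u\|,\qquad\|\pd_sv\|_Z+\|\nabla'v\|_{H^1(Z)}\le C\mu\|u\|.
\end{equation}

3b. Let $G=\mu^2\abs v^2+\abs{\pd_sv}^2$. Since $(\pd_s^2+\mu^2)v=\Delta'v-\phi$,
\[
\pd_sG=2\cre\big((\Delta'v-\phi)\pd_s\bar v\big),\qquad\nabla'G=2\cre\big(\mu^2\bar v\nabla'v+\pd_s\bar v\,\nabla'\pd_sv\big).
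\]
By \eqref{e:v}, $\|G\|_{W^{1,1}(X)}\le C\mu^2\|u\|^2$. Apply the trace theorem $W^{1,1}(X)\to L^1(\pd X)$ to $G$, and \eqref{e:trace} to $\nabla'v$. We find
\[
\mu\|v\|_{\pd X}+\|\nabla v\|_{\pd X}\le C\mu\|u\|.
\]
Almost everywhere on $\pd X\setminus\Sigma$ we have $\pd_nv=\pm\pd_sv=0$. Green's formula therefore reads
\begin{equation}\label{e:green}
\|u\|^2=\langle f,v\rangle+\langle g,v\rangle_{\pd X}-\langle u,\pd_nv\rangle_\Sigma,
\end{equation}
and \eqref{e:cauchy} follows.

4. Let $X$ be a rectangle. By \cite{tt09}, the Neumann Schr\"odinger group is exactly observable from its trace on $\Sigma$. In resolvent form \cite{mil05}, this says that
\begin{equation}\label{e:hautus}
\|v\|\le C\big(\|(\Delta_N-z)v\|+\|v\|_\Sigma\big),\qquad v\in D(\Delta_N),\ z\in\setr.
\end{equation}
Let $Q=\Delta_N-z-i$. The eigenfunctions of $\Delta_N$ are products of cosines, with eigenvalues $c_1j^2+c_2k^2$. Parseval's identity along each side and the Cauchy--Schwarz inequality in the other index give
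\[
\|\gamma\abs Q^{-\frac12}\|^2\le C\max_{l=1,2}\,\sup_{\kappa\in\setr}\sum_{k\ge0}\abs{c_lk^2-\kappa-i}^{-1}\le C.
\]
The last bound holds because $\abs{k^2-\tau}\ge(k-\sqrt{\max(\tau,0)})^2$ for real $\tau$. So $w=Q^{-1}\gamma^*g$ satisfies $\|w\|+\|w\|_{\pd X}\le C\|g\|_{\pd X}$. Since $(\Delta_N-z)(u-w)=f-iw\in L^2$, we may apply \eqref{e:hautus} to $u-w$. This gives \eqref{e:cauchy}.

5a. Let $X$ be the unit disc; other radii follow by scaling. We may assume that $\Sigma$ is an arc. Expand $u=\sum u_m(r)e^{im\vartheta}$, and likewise $f$ and $g$. Fix $0<\eta<1/4$, to be chosen below. For $0\le m\le(1-\eta)\mu$, stationary phase in Bessel's integral gives, uniformly in $m$,
\begin{equation}\label{e:debye}
\begin{gathered}
J_m'(\mu)=-\Big(\frac2{\pi\mu}\Big)^{\frac12}\Big(1-\frac{m^2}{\mu^2}\Big)^{\frac14}\big(\sin\Phi(m)+\bigo_\eta(\mu^{-1})\big),\\
J_m(\mu)=\bigo_\eta(\mu^{-\frac12}),\qquad\Phi(m)=\sqrt{\mu^2-m^2}-m\arccos\frac m\mu-\frac\pi4.
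\end{gathered}
\end{equation}
For $m\ge1$, let $j_{m,k}$ be the $k$-th positive zero of $J_m'$. The numbers $j_{m,k}^2$ are the eigenvalues of the restriction $\Delta_m$ of $\Delta_N$ to the $m$-th angular mode. Define
\begin{gather*}
S_1=\{0\le m\le(1-\eta)\mu:\ \abs{J_m'(\mu)}\le\mu^{-3/2}\},\\
S_2=\{m>(1-\eta)\mu:\ \abs{j_{m,k}^2-\mu^2}\le\mu/4\text{ for some }k\},
\end{gather*}
and $S=\{m\in\setz:\abs m\in S_1\cup S_2\}$. This set is finite, as $j_{m,k}\ge m$. We claim that
\begin{equation}\label{e:nonres}
\abs{u_m(1)}\le C_\eta\big(\|f_m\|_{L^2(rdr)}+\abs{g_m}\big),\qquad m\notin S.
\end{equation}
By symmetry let $m\ge0$. If $m\le(1-\eta)\mu$, the claim follows from \eqref{e:debye} and the identities of Green and Lommel,
\begin{gather*}
\mu J_m'(\mu)u_m(1)=\int_0^1f_m(r)J_m(\mu r)\,rdr+J_m(\mu)g_m,\\
2\int_0^1J_m(\mu r)^2\,rdr=J_m'(\mu)^2+(1-m^2/\mu^2)J_m(\mu)^2=\bigo_\eta(\mu^{-1}).
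\end{gather*}
If $m>(1-\eta)\mu$, then $\abs{\Delta_m-\mu^2}\ge\mu/4$, so $\Delta_m+\mu^2\le(1+8\mu)\abs{\Delta_m-\mu^2}$. By \eqref{e:trace}, $\gamma\abs{\Delta_m-\mu^2}^{-1/2}$ is uniformly bounded, and the claim follows again.

5b. We count the points of $S$ in an interval of length $T\ge1$, for $\mu$ large in terms of $\eta$ and $T$. If $m\in S_1$, then $\Phi(m)$ is within $C_\eta/\mu$ of $\pi\setz$. Suppose that $m-p<m<m+q$ are points of $S_1$ with $p+q\le T$. For some intermediate $\xi$,
\[
q\Phi(m-p)-(p+q)\Phi(m)+p\Phi(m+q)=\tfrac12pq(p+q)\Phi''(\xi),
\]
and $\Phi''(\xi)=(\mu^2-\xi^2)^{-1/2}$ lies in $[1/\mu,C_\eta/\mu]$. The left side is within $C_\eta(p+q)/\mu$ of a multiple of $\pi$. For large $\mu$ that multiple is zero, so $pq\le C_\eta$. Hence the interval contains at most $C_\eta$ points of $S_1$, with a constant independent of $T$.

For $S_2$ we use the min-max principle for the forms $\int_0^1(\abs{v'}^2+m^2r^{-2}\abs v^2)\,rdr$. It gives
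\[
j_{m,k}^2+m'^2-m^2\le j_{m',k}^2\le(m'/m)^2j_{m,k}^2,\qquad m'>m\ge1.
\]
For $m'>m>\mu/2$ we have $m'^2-m^2>\mu$. So distinct points of $S_2$ have distinct indices $k$. Let $m_0$ be the least point of $S_2$ in the interval. By the same inequalities, each index $k$ occurring in the interval satisfies
\[
\mu-1-2T\le j_{m_0,k}\le\mu+1.
\]
The function $y(x)=\sqrt xJ_{m_0}(x)$ solves $y''+(1-(m_0^2-\frac14)x^{-2})y=0$, and the coefficient is at most $3\eta$ on $(0,\mu+1]$. By Sturm comparison, its zeros there are at least $\pi/\sqrt{3\eta}$ apart. They interlace with the zeros of $J_{m_0}'$. Hence at most $2+(2T+2)\sqrt{3\eta}/\pi$ indices occur.

Altogether, the interval contains at most $C_\eta+C\sqrt\eta\,T$ points of $S$, with $C$ absolute. Choose first $\eta$ and then $T$ so that this is at most $\abs\Sigma T/(4\pi)$.

5c. The Beurling--Kahane theorem \cite{kah62} states that if $\Lambda\subset\setz$ has upper uniform density less than $\abs\Sigma/(2\pi)$, then $\|\psi\|_{\pd X}\le C\|\psi\|_\Sigma$ for all trigonometric polynomials $\psi$ with frequencies in $\Lambda$. For our sets $S$ the constant is independent of large $\mu$. Indeed, given any sequence of them, translate them to lie more than $T$ apart and apply the theorem to the union.

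Write $\gamma u=\psi+\psi'$, where $\psi$ carries the frequencies in $S$. By \eqref{e:nonres}, $\|\psi'\|_{\pd X}\le C(\|f\|+\|g\|_{\pd X})$. Therefore
\[
\|u\|_{\pd X}\le C\|\psi\|_\Sigma+\|\psi'\|_{\pd X}\le C\big(\|u\|_\Sigma+\|f\|+\|g\|_{\pd X}\big).
\]
The whole circle controls the disc, so \eqref{e:gcc} holds with $\pd X$ in place of $\Sigma$. This gives \eqref{e:cauchy}.
\end{proof}

\section{Resolvent Estimates on the Product}\label{s:3}
Unmarked norms are now in $L^2(\Omega)$. Let
\[
V=H^1(X;L^2(Y))\cap L^2(X;D(\Delta_y^{1/2})),
\]
and define $L,B:V\to V^*$ by the quadratic forms
\[
\langle Lu,u\rangle=q(u)=\|\nabla u\|^2+\|\sqrt bu\|_\Gamma^2,\qquad\langle Bu,u\rangle=d(u)=\|\sqrt au\|_\Gamma^2.
\]
Put $P_\Omega(\lambda)=L-i\lambda B-\lambda^2$ and, for $\lambda>0$, $K_\Omega(\lambda)=K(P_\Omega(\lambda))$. Note that $P_\Omega(\lambda)^*=P_\Omega(-\lambda)$.

We separate variables as in \cite{bz04,wan24}. By the spectral theorem, a unitary map of $L^2(Y)$ onto some $L^2(\mathcal Z)$ turns $\Delta_y$ into multiplication by a function $\rho(\zeta)\in\spec(\Delta_y)$. This map commutes with $\nabla_x$, with the trace on $\pd X$, and with multiplication by functions of $x$. Suppose that $u\in V$ solves $(\Delta-\lambda^2)u=f$ on $\Omega$ and $\pd_nu=g$ on $\Gamma$, with $f,g\in L^2$. Test the equation against products whose first factor runs through a countable dense subset of $H^1(X)$. We see that, for almost every $\zeta$, the transformed functions solve \eqref{e:bvp} with
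\begin{equation}\label{e:fibre}
z=\lambda^2-\rho(\zeta)\le\lambda^2.
\end{equation}

\begin{proposition}[Two-Sided Resolvent Estimate]\label{p:product}
Under Assumption \ref{a:strip}, for $\lambda>0$ and with $C_\lambda=C(1+\lambda^{-2})$,
\begin{equation}\label{e:product}
C_\lambda^{-1}K_\Omega(\lambda)\le\sup_{\rho\in\spec(\Delta_y)}K(\lambda^2-\rho,\lambda)\le C_\lambda K_\Omega(\lambda).
\end{equation}
Infinite values are allowed.
\end{proposition}
\begin{proof}
Lemma \ref{l:harnack}, with $\kappa=C_0$ and $\beta=C_0^{3/2}/\lambda$, lets us replace $(a,b)$ by $(a_0,b_0)$ at the cost of a factor $C_\lambda$ in either direction. We show that $K_\Omega(\lambda)$ then equals the supremum. It is at most the supremum by \eqref{e:fibre} and integration in $\zeta$.

Conversely, let $\rho\in\spec(\Delta_y)$, and choose unit vectors $v_k$ with $(\Delta_y-\rho)v_k\to0$. If $P(\lambda^2-\rho,\pm\lambda)w=f\in L^2(X)$, then $P_\Omega(\pm\lambda)(w\otimes v_k)=f\otimes v_k+o_{L^2}(1)$. So $\|w\|_X\le K_\Omega(\lambda)\|f\|_X$ whenever $K_\Omega(\lambda)$ is finite.
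\end{proof}

\begin{proposition}[Resolvent Estimate for Arbitrary Damping]\label{p:arbitrary}
Under the hypotheses of Theorem \ref{t:strip}, for each $\lambda_0>0$ there is $C$ such that $K_\Omega(\lambda)\le C\lambda$ for $\lambda\ge\lambda_0$.
\end{proposition}
\begin{proof}
Let $P_\Omega(\pm\lambda)u=f$, so that $g=\pd_nu=(\pm i\lambda a-b)u$. Put $N=\lambda\|\sqrt au\|_\Gamma$. Since $a\ge c_0$ on $\Sigma\times Y$,
\[
\|g\|_{\Sigma\times Y}+\lambda\|u\|_{\Sigma\times Y}\le CN,\qquad\|g\|_\Gamma\le CN+\|bu\|_\Gamma.
\]
Apply Proposition \ref{p:cauchy} for each $\zeta$, noting that $\mu\le C\lambda$, and take norms in $L^2(\mathcal Z)$. In cases (2) and (3) we have $\|bu\|_\Gamma\le CN$, and we use \eqref{e:cauchy}. In case (1) we use \eqref{e:cauchyeps} with $\epsilon$ small, and absorb $\epsilon\|bu\|_\Gamma$ into the left side. In all cases, by \eqref{e:im},
\[
\|u\|\le C(\|f\|+N)\le C\|f\|+C(\lambda\|f\|\|u\|)^{\frac12}.
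\]
Hence $\|u\|\le C\lambda\|f\|$.
\end{proof}

\section{Evolution and Rates of Decay}\label{s:4}
In all our results, $a$ is bounded below by a non-trivial non-negative function of $x$. Integrating \eqref{e:poin} over $Y$ gives
\begin{equation}\label{e:poinomega}
\|u\|_V^2\le C(q(u)+d(u)).
\end{equation}
On $\mathcal H=V\oplus L^2(\Omega)$ define
\[
A(u,v)=(v,-Lu-Bv),\qquad D(A)=\{(u,v)\in V\oplus V:\ Lu+Bv\in L^2(\Omega)\}.
\]
The equation $(s-A)(u,v)=(f_0,f_1)$ is equivalent to
\begin{equation}\label{e:res}
(L+sB+s^2)u=f_1+sf_0+Bf_0,\qquad v=su-f_0,
\end{equation}
which is uniquely solvable for $s>0$. For $U=(u,v)$ set $\|U\|_E^2=q(u)+\|v\|^2$ and $\|U\|_{\mathcal H}^2=\|U\|_E^2+\|u\|^2$. Then $\cre\langle AU,U\rangle_E=-d(v)$, and $A-\frac12$ is dissipative on $\mathcal H$. By the Lumer--Phillips theorem, $A$ generates a semigroup on $\mathcal H$. It solves \eqref{e:wave} and does not increase the seminorm $\|\cdot\|_E$.

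Let $\mathcal E$ be the Hilbert space obtained from $(\mathcal H,\|\cdot\|_E)$ by dividing out null vectors and completing. Let $\dot A$ generate the induced contraction semigroup. It agrees with $A$ on the image of $D(A)$. That image is dense and invariant, so it is a core. Consequently, if $s-A$ is bijective and its inverse is bounded for $\|\cdot\|_E$, then $s\notin\spec(\dot A)$ and $(s-\dot A)^{-1}$ has the same bound.

We use the following results. They are \cite[Theorem 2.4]{bt10}, \cite[Theorem 8.4]{bct16}, and a special case of \cite[Theorem 3.2]{rss19}.

\begin{theorem}[Resolvent Growth to Semigroup Decay]\label{t:semigroup}
Let $G$ generate a bounded $C_0$-semigroup on a Hilbert space. Put $J=(1-G)^{-1}$ and $R(\lambda)=\|(i\lambda-G)^{-1}\|$, and let $\beta>0$.
\begin{enumerate}
\item If $\spec(G)\cap i\setr=\emptyset$ and $R(\lambda)=\bigo(\abs\lambda^\beta)$ at infinity, then $\|e^{tG}J\|=\bigo(t^{-1/\beta})$.
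\item If $\spec(G)\cap i\setr=\{0\}$, $R(\lambda)=\bigo(\abs\lambda^{-1})$ at zero and $R(\lambda)=\bigo(\abs\lambda^\beta)$ at infinity, then
\[
\|e^{tG}GJ^{1+\beta}\|=\bigo(t^{-1}),\qquad\|e^{tG}GJ^2\|=\bigo(t^{-1/\max(1,\beta)}).
\]
\item Let $F>0$ be continuous on $[1,\infty)$, with $F(s)/s$ non-decreasing. If $\spec(G)\cap i\setr=\emptyset$ and $\sup_{\abs\lambda\le s}R(\lambda)\le F(s)$, then $\|e^{tG}J\|=\bigo(1/F^{-1}(t))$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Stationary Characterisation of Decay]\label{p:decay}
Assume \eqref{e:poinomega}, and let $0<\alpha\le1/2$. Then $M_\Omega(t)=\bigo(t^{-\alpha})$ if and only if $K_\Omega$ is finite on $(0,\infty)$ and $K_\Omega(\lambda)=\bigo(\lambda^{1/\alpha-1})$ at infinity.

If $Y$ is compact, this holds for all $\alpha>0$. In that case, moreover, $M_\Omega(t)=o(t^{-1/2})$ if and only if $K_\Omega$ is finite and $K_\Omega(\lambda)=o(\lambda)$.
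\end{proposition}
\begin{proof}
1. Necessity follows the argument of \cite{bd08}. Let $P_\Omega(\lambda)u=f\in L^2$, with $\lambda\ne0$ real. Then $U=(u,-i\lambda u)\in D(A)$ and $(A+i\lambda)U=-(0,f)$. The graph norm of $U$ is at most $C(\abs\lambda+\abs\lambda^{-1})\|U\|_E+\|f\|$. Integrating the derivative of $e^{i\lambda t}e^{tA}U$ gives
\[
\|U\|_E\le CM_\Omega(t)\big((\abs\lambda+\abs\lambda^{-1})\|U\|_E+\|f\|\big)+t\|f\|.
\]
Since $\abs\lambda\|u\|\le\|U\|_E$, we get $\lambda K_\Omega(\lambda)\le1+2t$ for $\lambda>0$ whenever $C(\lambda+\lambda^{-1})M_\Omega(t)\le1/2$. So $K_\Omega$ is finite if $M_\Omega(t)\to0$. For large $\lambda$ we may take $t=C'\lambda^{1/\alpha}$ if $M_\Omega(t)=\bigo(t^{-\alpha})$. If $M_\Omega(t)=o(t^{-1/2})$, we may take $t=\epsilon\lambda^2$ for any fixed $\epsilon>0$. This proves necessity in each case.

2. Let $\lambda>0$, $K=K_\Omega(\lambda)<\infty$ and $s=\pm i\lambda$. We claim that
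\begin{equation}\label{e:gen}
\|(s-\dot A)^{-1}\|\le C(\lambda K+\lambda^{-1}).
\end{equation}
The operator $P=L+sB+s^2$ is invertible, so \eqref{e:res} is uniquely solvable for $F=(f_0,f_1)\in\mathcal H$. Eliminating $u$ gives
\begin{equation}\label{e:veq}
Pv=sf_1-Lf_0.
\end{equation}
Solve $P^*w=v$. Then $\|w\|\le K\|v\|$, and taking real parts gives $q(w)\le(\lambda^2K^2+K)\|v\|^2$. Pairing \eqref{e:veq} with $w$, we find
\[
\|v\|^2\le\|F\|_E\big(\lambda\|w\|+q(w)^{\frac12}\big)\le C(\lambda K+\lambda^{-1})\|F\|_E\|v\|.
\]
Pairing \eqref{e:veq} with $v$ gives $q(v)\le C(\lambda^2\|v\|^2+\|F\|_E^2)$. Since $u=(v+f_0)/s$, the claim follows.

3. We estimate the resolvent near zero. For small $\lambda>0$, \eqref{e:poinomega} gives
\[
\abs{\langle P_\Omega(\pm\lambda)u,u\rangle}\ge\tfrac12(q(u)+\lambda d(u))-\lambda^2\|u\|^2\ge c\lambda\|u\|^2.
\]
So $K_\Omega(\lambda)\le C/\lambda$, and the right side of \eqref{e:gen} is $\bigo(\lambda^{-1})$.

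For data in $\mathcal H$ the singularity is milder. Let $0<s\le1$ in \eqref{e:res}. Pairing with $u$ gives
\[
cs\|u\|_V^2\le q(u)+sd(u)\le C\|F\|_{\mathcal H}\|u\|_V.
\]
Thus $s\|u\|_V\le C\|F\|_{\mathcal H}$ and $q(u)\le Cs^{-1}\|F\|_{\mathcal H}^2$. Therefore
\begin{equation}\label{e:half}
\|(s-A)^{-1}F\|_E\le Cs^{-\frac12}\|F\|_{\mathcal H},\qquad0<s\le1.
\end{equation}

4. We prove sufficiency. Put $\beta=1/\alpha$. If $0\notin\spec(\dot A)$, use \eqref{e:gen} and Theorem \ref{t:semigroup}(1). Otherwise let $\alpha\le1/2$, and note that Theorem \ref{t:semigroup}(2) applies by Steps 2 and 3. Fix an integer $N\ge1+\beta$. For $U\in D(A)$ and $t\ge1$, put $s=1/t$ and $W=(s-A)^{-1}U$. With $J=(1-\dot A)^{-1}$, the splitting $U=(1-J^N)U+J^NU$ in $\mathcal E$ can be written as
\[
U=-\dot AJ^2\sum_{k=0}^{N-1}J^k(1-\dot A)U+sJ^NW-\dot AJ^NW.
\]
By Theorem \ref{t:semigroup}(2) and \eqref{e:half},
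\[
\|e^{tA}U\|_E\le Ct^{-\alpha}\|U\|_{D(A)}+Ct^{-1}\|W\|_E\le C(t^{-\alpha}+t^{-\frac12})\|U\|_{D(A)}.
\]

5. Let $Y$ be compact. We show that $0\notin\spec(\dot A)$, so that Step 4 covers every $\alpha>0$. Here $L$ is Fredholm and $\mathcal E=(V/\ker L)\oplus L^2$. By \eqref{e:poinomega}, $d$ is positive definite on $\ker L$. Given $(f_0,f_1)$, we can thus choose $v\in f_0+\ker L$ such that $f_1+Bv$ annihilates $\ker L$, and then solve $Lu=-f_1-Bv$. So $\dot A$ is onto. It is also injective, because the kernel and the range of the generator of a bounded semigroup meet trivially.

Finally, let $K_\Omega(\lambda)=o(\lambda)$. By \eqref{e:gen}, $R_*(r)=\sup_{\abs\lambda\le r}\|(i\lambda-\dot A)^{-1}\|$ is $o(r^2)$. Apply Theorem \ref{t:semigroup}(3) with $F(s)=s\sup_{1\le r\le s}R_*(r)/r$. Since $F(s)=o(s^2)$, we obtain $M_\Omega(t)=o(t^{-1/2})$.
\end{proof}

Taking $Y$ to be a point, we see that Proposition \ref{p:decay} also relates $M_X$ to $K_X$.

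\begin{proof}[Proof of Theorem \ref{t:strip}]
Combine Propositions \ref{p:arbitrary} and \ref{p:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Suppose that $K_X$ is finite and $K_X(\mu)=\bigo(\mu^{1/\alpha-1})$. By Propositions \ref{p:over} and \ref{p:product}, $K_\Omega$ is finite, and for $\lambda\ge1$,
\begin{equation}
K_\Omega(\lambda)\le C\lambda\Big(1+\sup_{1\le\mu\le\lambda}\frac{K_X(\mu)}\mu\Big)\le C\lambda^{\frac1\alpha-1},
\end{equation}
because $1/\alpha\ge2$. Conversely, fix $\rho\in\spec(\Delta_y)$, and for $\mu>0$ put $\lambda=(\mu^2+\rho)^{1/2}$. By \eqref{e:harnack} and \eqref{e:product},
\begin{equation}\label{e:converse}
K_X(\mu)\le\lambda\mu^{-1}K(\mu^2,\lambda)\le C_\lambda\lambda\mu^{-1}K_\Omega(\lambda).
\end{equation}
So finiteness and the growth bound pass from $K_\Omega$ to $K_X$. Proposition \ref{p:decay} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:delta}]
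The estimate \eqref{e:hyp} persists when $\delta$ is increased, so we may assume $\delta\ge2$. By Lemma \ref{l:sources} and Proposition \ref{p:decay}, it is then equivalent to $M_X(t)=\bigo(t^{-1/\delta})$. Now apply Theorem \ref{t:iff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Unmarked norms are again in $L^2(X)$. Since $\Delta_y$ is unbounded, \eqref{e:product} shows that for each fixed $z\in\setr$ there is a sequence $\lambda_k\to\infty$ with
\begin{equation}\label{e:seq}
K_\Omega(\lambda_k)\ge cK(z,\lambda_k).
\end{equation}

1a. Suppose $M_\Omega(t)=o(t^{-1/2})$. Then $K_\Omega(\lambda)=o(\lambda)$, and \eqref{e:converse} and Proposition \ref{p:decay} give $M_X(t)=o(t^{-1/2})$. Let $w$ satisfy \eqref{e:clamped} with $\|w\|=1$. Whenever $K(z,\lambda)$ is finite, put $u=P(z,\lambda)^{-1}w$. By \eqref{e:clamped} and \eqref{e:im},
\[
1=\langle P(z,\lambda)u,w\rangle=\langle\sqrt{a_0}u,h\rangle_{\pd X}\le\big(K(z,\lambda)/\lambda\big)^{\frac12}\|h\|_{\pd X}.
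\]
So $K(z,\lambda)\ge c\lambda$, which contradicts \eqref{e:seq}. Hence there is no clamped mode.

1b. Conversely, suppose that $K_X$ is finite, that $K_X(\mu)=o(\mu)$, and that there is no clamped mode. Then $K_\Omega$ is finite, and it suffices to prove $\sup_{z\le\lambda^2}K(z,\lambda)=o(\lambda)$. For $z\le-1$ we have $K(z,\lambda)\le1$. Given $\epsilon>0$, \eqref{e:over2} provides $R$ such that $K(z,\lambda)\le\epsilon\lambda$ for $R\le z\le\lambda^2$. It remains to show that $K(z,\lambda)=o(\lambda)$ uniformly on $[-1,R]$.

If not, there are $\lambda_k\to\infty$, $z_k\to z$ and $\|u_k\|=1$ with $\|P(z_k,\lambda_k)u_k\|\le C/\lambda_k$. Taking real parts shows that $u_k$ is bounded in $H^1$. By \eqref{e:im}, $h_k=i\lambda_k\sqrt{a_0}u_k$ is bounded in $L^2(\pd X)$. Also $(\pd_n+b_0)u_k=\sqrt{a_0}h_k$. Weak limits $w,h$ along a subsequence satisfy \eqref{e:clamped} and $\|w\|=1$. This contradiction proves (1).

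2. Let $w$ be a normalised eigenfunction, with eigenvalue $z$, of the mixed problem with Dirichlet condition on $\Sigma$ and Neumann condition elsewhere. Then $w\in H^{3/2-\epsilon}(X)$ for every $0<\epsilon<1/2$: see \cite{sha68,gru11}. So $\pd_nw$ lies in $H^{-\epsilon}(\pd X)$. It is supported in $\overline\Sigma$, and therefore acts boundedly on $H^\epsilon(\Sigma)$.

Suppose $\lambda\ge1$ and $K=K(z,\lambda)\le\lambda$, and put $u=P(z,\lambda)^{-1}w$. Then $\|u\|_\Sigma^2\le K/\lambda$ and $\|u\|_{H^1}\le C\lambda$. By interpolation,
\[
1=\langle u,\pd_nw\rangle_{\pd X}\le C\|u\|_\Sigma^{1-2\epsilon}\|u\|_{H^{1/2}(\Sigma)}^{2\epsilon}\le C(K/\lambda)^{\frac12-\epsilon}\lambda^{2\epsilon}.
\]
Thus $K(z,\lambda)\ge c_\epsilon\lambda^{1-4\epsilon/(1-2\epsilon)}$ for all $\lambda\ge1$. Since $\epsilon$ is arbitrary, (2) follows from \eqref{e:seq} and Proposition \ref{p:decay}.

3a. In (3), $K_\Omega$ is finite by Proposition \ref{p:arbitrary}. It suffices to find $\epsilon>0$ such that $K(z,\lambda)\le\lambda^{1-\epsilon}$ for all large $\lambda$ and all $z\le\lambda^2$. Suppose instead that, for arbitrarily large $\lambda$,
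\[
P(z,\lambda)u=f,\qquad\|u\|=1,\qquad\|f\|\le\lambda^{\epsilon-1},\qquad z\le\lambda^2.
\]
Then $z\ge-1$ and $\|\sqrt{a_0}u\|_{\pd X}\le\lambda^{\epsilon/2-1}$. We write $F\lessapprox G$ if $F\le C\lambda^{C\epsilon}G$, with $C$ independent of $\epsilon$ and $\lambda$.

We first bound $z$. Let $z=\mu^2\ge1$. Reflect $u$ evenly across $x_2=0$ and extend it by zero. Apply the outgoing resolvent of $\setr^2$ to obtain an even function $v$. As in \eqref{e:free}, $\|v\|_{H^j(X)}\le C\mu^{j-1}$ for $j=0,1,2$. Formula \eqref{e:green} holds with $g=i\lambda a_0u$ and with $\Sigma$ the three sides other than $\{x_2=0\}$, on which $a_0\ge c$. By \eqref{e:trace},
\[
1\le C\big(\mu^{-1}\|f\|+\mu^{-\frac12}\|g\|_{\pd X}+\mu^{\frac12}\|u\|_\Sigma\big)\le C\mu^{-\frac12}\lambda^{\frac\epsilon2}.
\]
Hence $\abs z\lessapprox1$ in all cases, and $\|u\|_{H^1}\lessapprox1$.

3b. The trace maps $H^1(X)$ to $L^4(\pd X)$. Splitting $\pd X$ at distance $r=\lambda^{-4/5}$ from $p$ gives
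\[
\|u\|_{\pd X}\lessapprox r^{\frac14}+(r\lambda)^{-1}\lessapprox\lambda^{-\frac15}.
\]
Let $\psi$ be the harmonic extension of $\gamma u$. By duality with the $H^2$-regularity of the Dirichlet problem, $\|\psi\|\le C\|u\|_{\pd X}$. Pair the equation with $\psi$ and take real parts to get $\|\nabla\psi\|^2=\cre\langle f+zu,\psi\rangle$. So $\|\psi\|_{H^1}\lessapprox\lambda^{-1/10}$. The function $u-\psi\in H_0^1$ satisfies
\[
\|(\Delta-z)(u-\psi)\|=\|f+z\psi\|\lessapprox\lambda^{-\frac15}.
\]

The Dirichlet eigenvalues of $X$ are $j^2+\sqrt2k^2$, with eigenfunctions $\sin(jx_1)\sin(2^{1/4}kx_2)$, for $j,k\ge1$. For integers $(m,n)\ne(0,0)$,
\begin{equation}\label{e:dioph}
\abs{m+\sqrt2n}\ge(\abs m+\sqrt2\abs n)^{-1}.
\end{equation}
So the eigenvalues are simple, and any two of them satisfy $\abs{z'-z''}\ge1/(z'+z'')$. Let $z_0$ be the eigenvalue nearest to $z$, and let $w$ be the projection of $u-\psi$ to its eigenspace. Expanding in eigenfunctions gives, for small $\epsilon$ and large $\lambda$,
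\[
\|u-w\|_{H^1}+\abs{z-z_0}\lessapprox\lambda^{-\frac1{10}},\qquad\tfrac12\le\|w\|\le2.
\]
By \eqref{e:dioph}, $\abs{\sin(j\pi/\sqrt2)}\ge c/j$. Hence $1\lessapprox\abs{\pd_nw(p)}$, while $\|w\|_{C^2}\lessapprox1$.

3c. Let $\chi(x)=\chi_0((x-p)/\tau)$, where $\chi_0\ge0$ is a fixed bump function with $\chi_0(0)=1$, and $\tau=\lambda^{-1/15}$. Then $\|\chi\|_{H^1}\le C$. Test the equations for $u$ and $w$ against $\chi$ and subtract:
\[
\abs{\langle\pd_nw-i\lambda a_0u,\chi\rangle_{\pd X}}\lessapprox\lambda^{-\frac1{10}}.
\]
We also have $\abs{\langle\lambda a_0u,\chi\rangle_{\pd X}}\lessapprox\|\sqrt{a_0}\chi\|_{\pd X}\le C\tau^{3/2}$. Therefore
\[
1\lessapprox\abs{\pd_nw(p)}\lessapprox\tau+\tau^{\frac12}+\tau^{-1}\lambda^{-\frac1{10}}\lessapprox\lambda^{-\frac1{30}}.
\]
For $\epsilon$ small enough, this is impossible when $\lambda$ is large. By Propositions \ref{p:product} and \ref{p:decay}, $M_\Omega(t)=\bigo(t^{-1/(2-\epsilon)})$.
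\end{proof}

\end{document}
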